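\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[left=2.2cm,right=2.2cm,top=3cm,bottom=3.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dd}{\,{\rm d}}
\renewcommand{\rho}{\varrho}
\newcommand{\half}{\tfrac{1}{2}}
\newcommand{\Cc}{C^\infty_{\rm c}}
\newcommand{\ex}{{\rm ex}}
\newcommand{\name}[1]{\textsc{#1}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\zz}{\mathbf{z}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\kk}{\mathbf{k}}
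\newcommand{\ff}{\mathbf{f}}
\newcommand{\ind}{\mathbf{1}}

\begin{document}

\title{A short proof that the least action admissibility principle rejects a 1-D solution of the compressible Euler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The least action admissibility principle was proposed as a way of choosing among the many admissible weak solutions of the compressible Euler equations. Markfelder and Pellhammer showed that it can reject the classical one-dimensional solution of a two-dimensional Riemann problem. We give a short proof of their theorem. Two streams of equal density collide while sliding past each other with tangential velocities $\pm U$. The 1-D solution keeps all of the tangential kinetic energy. A second solution, which is read off from the jump conditions at a single interface, loses half of it inside a wedge. No other contribution to the action depends on $U$, so the second solution has smaller action when $U$ is large. The only tool is the basic convex integration lemma for the incompressible Euler equations, of which we include a one-page proof.
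\end{abstract}

\tableofcontents

\section{Introduction and main result}\label{sec:intro}

In more than one space dimension, the energy inequality does not single out a weak solution of the equations of gas dynamics. This was discovered by \name{De~Lellis}-\name{Sz\'ekelyhidi}~\cite{DS09,DS10} by means of convex integration, and it has prompted a search for stronger selection criteria. The usual test case is the barotropic Euler system
\begin{equation}\label{eq:euler}
\begin{split}
 \partial_t\rho+\Div(\rho\uu)&=0,\\
 \partial_t(\rho\uu)+\Div(\rho\uu\otimes\uu)+\nabla p(\rho)&=0
\end{split}
\end{equation}
for a density $\rho>0$ and a velocity $\uu=(u,v)$, both functions of $t\in[0,T)$ and $\xx=(x,y)\in\R^2$, with Riemann data
\begin{equation}\label{eq:riemann}
 (\rho,\uu)(0,\xx)=(\rho_\pm,\uu_\pm)\qquad\text{for }\pm y>0.
\end{equation}
As in \cite{MP1}, the pressure is $p(\rho)=\rho^2$, the pressure potential is $P(\rho)=\rho^2$, and the energy density is $E=\half\rho|\uu|^2+P(\rho)$. Mass, the two components of momentum, and energy have the density--flux pairs
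\begin{equation}\label{eq:pairs}
 (q,\ff)=(\rho,\ \rho\uu),\quad (\rho u,\ \rho u\uu+p\,\ee_1),\quad (\rho v,\ \rho v\uu+p\,\ee_2),\quad \big(E,\ (E+p)\uu\big),
\end{equation}
where $\ee_1,\ee_2$ is the standard basis of $\R^2$. We write $q_0$ for $q$ evaluated on the data \eqref{eq:riemann}.

\begin{defn}\label{defn:weak}
We call $(\rho,\uu)\in L^\infty((0,T)\times\R^2;\R^+\times\R^2)$ an \emph{admissible weak solution} of \eqref{eq:euler}, \eqref{eq:riemann} if, for every $\phi\in\Cc([0,T)\times\R^2)$, the expression
\begin{equation}\label{eq:weak}
 \int_0^T\!\!\int_{\R^2}\big(q\,\partial_t\phi+\ff\cdot\nabla\phi\big)\dd\xx\dd t+\int_{\R^2}q_0\,\phi(0,\cdot)\dd\xx
\end{equation}
vanishes for the first three pairs in \eqref{eq:pairs}, and is nonnegative for the fourth whenever $\phi\ge0$.
\end{defn}

The classical theory of the Riemann problem provides a solution that depends only on $y/t$, called the \emph{1-D solution}. \name{Chiodaroli}-\name{De~Lellis}-\name{Kreml}~\cite{CDK} found Riemann data with infinitely many other admissible weak solutions. Criteria of maximal energy dissipation need not prefer the 1-D solution to these, see \name{Chiodaroli}-\name{Kreml}~\cite{CK} and \name{Markfelder}~\cite{M24}. As an alternative, \name{Gimperlein}-\name{Grinfeld}-\name{Knops}-\name{Slemrod}~\cite{GGKS1} suggested comparing solutions by their \emph{action}
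\begin{equation}\label{eq:action}
 \mathcal A[\rho,\uu]=\int_0^T\!\!\int_{-L_1}^{L_1}\int_{-L_2}^{L_2}\Big(\half\rho|\uu|^2-P(\rho)\Big)\dd y\dd x\dd t .
\end{equation}

\begin{rem}
We choose the box as in \cite{MP1}. The two solutions to be compared will be $2$-periodic in $x$ and will agree for $|y|>2t$. Accordingly we take $L_1=1$ and any $L_2\ge2T$.
\end{rem}

\begin{defn}
An admissible weak solution satisfies the \emph{least action admissibility principle} if no admissible weak solution with the same initial data has strictly smaller action.
\end{defn}

We prove the main theorem of \name{Markfelder}-\name{Pellhammer}~\cite{MP1} in the following explicit form. As in \cite{MP1}, the data do not depend on $T$.

\begin{thm}\label{thm:main}
Let $\rho_\pm=1$ and $\uu_\pm=\pm(U,-6)$ with $U\ge5$. Then, for every $T>0$, the 1-D solution of \eqref{eq:euler}, \eqref{eq:riemann} violates the least action admissibility principle.
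\end{thm}

We know of three earlier proofs that such data exist. The original one \cite{MP1} stops a convex integration solution at time $T/2$ and continues it by solving two further Riemann problems. A shorter one was given by the same authors in \cite{MP2}, and it is the closest to ours. Its data produce two shocks and a contact discontinuity, a case in which non-uniqueness is due to \name{B\v rezina}-\name{Chiodaroli}-\name{Kreml}~\cite{BCK}, and its competitor oscillates in a single wedge. That proof exhibits a solution of six nonlinear equations and five inequalities in eight unknowns and then evaluates both actions exactly, in expressions with square roots and thirteen-digit integers. Finally, \name{Gimperlein}~\cite{G} showed that a pure contact discontinuity has larger action than the solutions of \name{Horimoto}~\cite{H}. These rest on a fan with five regions and on the refined convex integration scheme of \cite{M24}.

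We take the wave pattern and the single wedge from \cite{MP2}. The point symmetry that we impose, with zero mean velocity in the central wedge, appears in \cite{H}, and the dissipation of a vortex sheet by mixing goes back to \name{Sz\'ekelyhidi}~\cite{S}. Our contribution is to combine these ingredients in a way that removes both computations of \cite{MP2}. First, there is no system to solve: the symmetry leaves one interface, and its jump conditions are explicit formulas for the unknowns. Second, the shear $U$ is a free parameter that does not affect the shocks of the 1-D solution. The comparison of the actions is therefore decided by the coefficient of $U^2$, which is known without computing those shocks.

Section~\ref{sec:shape} describes the competing solutions, and Section~\ref{sec:proof} proves Theorem~\ref{thm:main}. Section~\ref{sec:remarks} comments on the mechanism and its scope. Appendix~\ref{app} proves the published lemma that we use, so that no convex integration result has to be taken on trust.

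\section{Shape of the competing solutions}\label{sec:shape}

We need one standard fact about incompressible flows with constant pressure.

\begin{lemma}[\cite{DS10,CDK}]\label{lemma:ci}
Let $M$ be a symmetric positive definite $2\times2$ matrix and let $\Omega\subset\R\times\R^2$ be open and bounded. Then there is $\ww\in L^\infty(\R\times\R^2;\R^2)$ such that
\begin{equation}\label{eq:ci}
 |\ww|^2=(\tr M)\ind_\Omega\ \text{ a.e.},\qquad \Div\ww=0,\qquad \partial_t\ww+\Div\big(\ww\otimes\ww-M\ind_\Omega\big)=0,
\end{equation}
where the differential equations hold in the sense of distributions on all of $\R\times\R^2$.
\end{lemma}

This is the case $\tilde v=0$, $C=\tr M$, $\tilde u=M-\frac C2 I$ of \cite[Lemma~3.7]{CDK}, see also \cite[Lemma~3.2]{CK}. The same lemma underlies \cite{MP1,MP2}. It lets us treat a region as if it were filled with gas at rest that carries an additional positive definite stress.

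\begin{prop}\label{prop:wedge}
Let $U\in\R$, $\mu>0$ and $\rho_1>1$, and define
\begin{equation}\label{eq:jump}
 V=\mu(\rho_1-1),\qquad S_{12}=S_{21}=-\mu\rho_1U,\qquad S_{22}=\mu\rho_1V+p(1)-p(\rho_1).
\end{equation}
Suppose that $S_{11}$ is a number for which the matrix $S=(S_{ij})$ is positive definite and
\begin{equation}\label{eq:energy}
 E_1\le\rho_1E_0,\qquad\text{where}\quad E_1=\half\tr S+P(\rho_1),\quad E_0=\half(U^2+V^2)+P(1).
\end{equation}
Then the data $\rho_\pm=1$, $\uu_\pm=\pm(U,-V)$ have an admissible weak solution that is $2$-periodic in $x$, equals the initial data outside the wedge $\Gamma=\{0<t<T,\ |y|<\mu t\}$, and satisfies $\rho=\rho_1$ and $\rho|\uu|^2=\tr S$ a.e.\ in $\Gamma$.
\end{prop}

\begin{proof}
Apply Lemma~\ref{lemma:ci} with $M=S/\rho_1$ and $\Omega=\Gamma\cap\{|x|<1\}$, and sum the translates of the resulting field in $x$ by all even integers. The translates of $\Omega$ are disjoint and fill $\Gamma$ up to a null set, so the sum $\ww$ satisfies \eqref{eq:ci} with $\Gamma$ in place of $\Omega$. Let $(\rho,\uu)$ equal $(\rho_1,\ww)$ in $\Gamma$ and the initial data elsewhere.

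Inside $\Gamma$, replace the four pairs \eqref{eq:pairs} by the constant pairs
\[
 (\rho_1,\ 0),\qquad \big(0,\ S\ee_1+p(\rho_1)\ee_1\big),\qquad \big(0,\ S\ee_2+p(\rho_1)\ee_2\big),\qquad (E_1,\ 0).
\]
For mass and energy, this subtracts a constant multiple of $(0,\ww)$. For momentum, it subtracts the components of $\rho_1(\ww,\ \ww\otimes\ww-M\ind_\Gamma)$. Since \eqref{eq:ci} holds on the whole space, in particular across $t=0$, the replacement does not change \eqref{eq:weak}.

The new pairs are piecewise constant and attain the initial data, so only the jump conditions on the planes $y=\pm\mu t$ remain to be checked. The symmetry $(\xx,\uu)\mapsto(-\xx,-\uu)$ exchanges these planes and preserves the data and $S$. It therefore suffices to consider $y=\mu t$. The flux $\ff\cdot\ee_2-\mu q$ through this plane takes the following values on its two sides:
\[
\renewcommand{\arraystretch}{1.25}
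\begin{array}{l|cccc}
 &\text{mass}&x\text{-momentum}&y\text{-momentum}&\text{energy}\\ \hline
 y>\mu t&-(V+\mu)&-(V+\mu)U&(V+\mu)V+p(1)&-(V+\mu)E_0-p(1)V\\
 y<\mu t&-\mu\rho_1&S_{12}&S_{22}+p(\rho_1)&-\mu E_1
\end{array}
\]
The jump conditions require equal entries in each of the first three columns, and this is \eqref{eq:jump}. In the last column the upper entry must not exceed the lower one. This follows from \eqref{eq:energy}, because $V+\mu=\mu\rho_1$ and $p(1)V>0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Throughout this section $\rho_\pm=1$ and $\uu_\pm=\pm(U,-6)$ with $U>0$.

\subsection{The 1-D solution}

The 1-D solution has two shocks at $y=\pm\sigma t$ and a contact discontinuity at $y=0$ (cf.~\cite[Prop.~7.1.1]{M21}):
\[
 (\rho_{1d},\uu_{1d})=
 \begin{cases}
  (\rho_\pm,\uu_\pm),&\pm y>\sigma t,\\
  (\rho_M,(\pm U,0)),&0<\pm y<\sigma t.
 \end{cases}
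\]
Indeed, the Rankine--Hugoniot conditions for this function reduce to
\begin{equation}\label{eq:shock}
 \sigma(\rho_M-1)=6,\qquad \rho_M^2=37+6\sigma .
\end{equation}
Eliminating $\sigma$ gives $(\rho_M-1)(\rho_M^2-37)=36$. This equation has exactly one root $\rho_M>1$, and the root lies in $(6,7)$. Hence the shocks are compressive, and so admissible, and $0<\sigma<\frac65$. Note that $\rho_M$ and $\sigma$ do not depend on $U$.

\subsection{A second solution}

Take $\mu=2$ and $\rho_1=4$ in Proposition~\ref{prop:wedge}, so that $V=6$. With the choice $S_{11}=2U^2$ we get
\[
 S=\begin{pmatrix}2U^2&-8U\\-8U&33\end{pmatrix}.
\]
This matrix is positive definite, since its diagonal entries are positive and $\det S=2U^2$. Condition \eqref{eq:energy} reads $U^2+\frac{65}2\le2U^2+76$ and is satisfied. Let $(\rho_\ex,\uu_\ex)$ be the resulting solution.

\subsection{Comparison of the two actions}

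The integrand in \eqref{eq:action} takes the values
\[
 a_0=\half U^2+17,\qquad a_M=\half\rho_MU^2-\rho_M^2,\qquad a_\ex=U^2+\half
\]
on the initial states, on the middle states of the 1-D solution, and in the wedge of the second solution, respectively. For $0<s\le2$, the wedge $\{|y|<st\}$ meets the domain of integration in a set of volume $2sT^2$. Subtracting $a_0$ from both integrands and using $\sigma(\rho_M-1)=6$, we obtain
\begin{equation}\label{eq:difference}
\begin{split}
 \frac{\mathcal A[\rho_\ex,\uu_\ex]-\mathcal A[\rho_{1d},\uu_{1d}]}{2T^2}
 &=2(a_\ex-a_0)-\sigma(a_M-a_0)\\
 &=(U^2-33)-\big(3U^2-\sigma(\rho_M^2+17)\big).
\end{split}
\end{equation}
The right-hand side is $-2U^2$ plus a constant that depends on neither $U$ nor $T$, so it is negative for large $U$. The constant is less than $\frac65\cdot66-33<50$, so $U\ge5$ suffices. This proves Theorem~\ref{thm:main}.\qed

\section{Concluding remarks}\label{sec:remarks}

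Gas of density $\rho_1$ with tangential velocity $\pm U$ has tangential kinetic energy $\half\rho_1U^2$. In the wedge this is replaced by $\half S_{11}$. The argument thus only needs room for a choice
\[
 S_{12}^2/S_{22}<S_{11}<\rho_1U^2,
\]
which in our example reads $\frac{64}{33}U^2<2U^2<4U^2$. The left inequality makes $S$ positive definite. For large $U$, the right one gives both the energy inequality and the smaller action.

The form of the pressure hardly matters. For $p(\rho)=K\rho^\gamma$ and $P=p/(\gamma-1)$ with $K>0$, $\gamma>1$, keep $\rho_1=4$ and $S_{11}=2U^2$, and fix $\mu>0$ with $4\mu^2>p(4)-p(1)$. Then \eqref{eq:jump} gives $V=3\mu$, $S_{12}=-4\mu U$ and $S_{22}>8\mu^2$, so $S$ is positive definite, and \eqref{eq:energy} holds for large $U$. The 1-D solution has the same form as before, with $\sigma(\rho_M-1)=V$ and with $\sigma,\rho_M$ independent of $U$. For $L_2\ge T\max\{\mu,\sigma\}$, the left-hand side of \eqref{eq:difference} becomes $\half\mu U^2-\half VU^2+O(1)=-\mu U^2+O(1)$ as $U\to\infty$. So the principle rejects a 1-D solution for every polytropic law. With different data, this is also contained in \cite{G,H}.

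Finally, applying Lemma~\ref{lemma:ci} separately in each slab $j<t<j+1$, $j=0,1,2,\dots$, yields one competitor on $(0,\infty)\times\R^2$ for which \eqref{eq:difference} holds at every final time. The same proof therefore also gives the main result of \cite{MP2}, namely that the local-in-time version of the principle introduced in \cite{GGKS2} can reject the 1-D solution.

\appendix
\section{Proof of Lemma~\ref{lemma:ci}}\label{app}

The scheme below, including the use of a third-order potential to localize plane waves, is that of \name{De~Lellis}-\name{Sz\'ekelyhidi}~\cite{DS09,DS10}, see also \cite{CDK}. We oscillate along an eigenvector of the defect, which avoids any discussion of convex hulls.

Assume $\Omega\ne\emptyset$ and put $C=\tr M$. We write $|\cdot|$ for the operator norm of a matrix, and $\|\cdot\|$, $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(\Omega)$. A \emph{subsolution} is a pair $(\ww,W)$ of class $\Cc(\Omega)$, with $W$ a symmetric trace-free matrix field, such that
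\begin{equation}\label{eq:linear}
 \Div\ww=0,\qquad\partial_t\ww+\Div W=0,
\end{equation}
and such that the \emph{defect} $R=M+W-\ww\otimes\ww$ is positive definite everywhere. Since $\tr R=C-|\ww|^2$, every subsolution satisfies $|\ww|^2\le C$ and $|R|\le C$. The pair $(0,0)$ is a subsolution.

\medskip
\noindent\emph{Step 1: Localized waves.}
Let $\kk,\ee\in\R^2$ be orthonormal, $s\in\R$ and $b\in\Cc(\Omega)$. We claim that \eqref{eq:linear} has smooth solutions $(\zz_n,Z_n)$, supported in the support of $b$ and with $Z_n$ symmetric and trace-free, such that
\[
 (\zz_n,Z_n)=b\,\sin\!\big(n(\kk\cdot\xx-st)\big)\,\big(\ee,\ s(\ee\otimes\kk+\kk\otimes\ee)\big)+O(1/n)
\]
uniformly as $n\to\infty$. After an orthogonal change of coordinates we have $\kk=\ee_1$ and $\ee=\ee_2$. The claim is then verified by differentiation, with $\psi=n^{-3}b\cos(n(x-st))$ and
\[
 \zz_n=\begin{pmatrix}-\Delta\psi_y\\ \Delta\psi_x\end{pmatrix},\qquad
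 Z_n=\partial_t\begin{pmatrix}2\psi_{xy}&\psi_{yy}-\psi_{xx}\\ \psi_{yy}-\psi_{xx}&-2\psi_{xy}\end{pmatrix}.
\]

\medskip
\noindent\emph{Step 2: Perturbation.}
We show that for every subsolution $(\ww,W)$ with defect $R$ there are subsolutions $(\ww+\zz_n,W+Z_n)$ with
\begin{equation}\label{eq:gain}
 \zz_n\rightharpoonup0\ \text{ in }L^2(\Omega),\qquad \|\zz_n\|^2\ge\frac1{100\,C}\int_\Omega|R|^2 .
\end{equation}
As $R=M$ outside a compact set, we have $R\ge\delta I$ for some $\delta>0$. Consider the open cubes $Q\subset\Omega$ of a grid of mesh $h$, and let the subscript $Q$ denote values at the center of $Q$. For each cube, choose orthonormal eigenvectors $\ee,\kk$ of $R_Q$ with $R_Q\ee=|R_Q|\ee$, and put $s=\ww_Q\cdot\kk$. Since $\ww_Q=(\ww_Q\cdot\ee)\ee+s\kk$, adding $\theta\big(\ee,\ s(\ee\otimes\kk+\kk\otimes\ee)\big)$ to $(\ww_Q,W_Q)$ turns $R_Q$ into
\[
 R_Q-\big(2\theta\,\ww_Q\cdot\ee+\theta^2\big)\,\ee\otimes\ee .
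\]
If $|\theta|\le b_Q:=|R_Q|/(4\sqrt C)$, the bracket is at most $(\frac12+\frac1{16})|R_Q|$, so this matrix is at least $\frac\delta4I$.

Pick $\chi_Q\in\Cc(Q;[0,1])$ with $\int\chi_Q^2\ge\half h^3$, and let $(\zz_n,Z_n)$ be the sum over all cubes of the waves from Step~1 with $b=b_Q\chi_Q$. By the uniform continuity of $(\ww,W)$, the perturbed defect is at least $\frac\delta8I$ if first $h$ is chosen small and then $n$ large. For fixed $h$, the Riemann--Lebesgue lemma gives $\zz_n\rightharpoonup0$ and
\[
 \lim_{n\to\infty}\|\zz_n\|^2=\frac12\sum_Qb_Q^2\int\chi_Q^2\ \ge\ \frac1{64\,C}\sum_Q|R_Q|^2h^3 .
\]
The last sum tends to $\int_\Omega|R|^2>0$ as $h\to0$. Fixing $h$ small and discarding finitely many $n$, we obtain \eqref{eq:gain}.

\medskip
\noindent\emph{Step 3: Iteration.}
Starting from $(\ww_0,W_0)=(0,0)$, use Step~2 to choose subsolutions $(\ww_j,W_j)$, with defects $R_j$, such that the increments $\mathbf d_j=\ww_{j+1}-\ww_j$ satisfy
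\[
 \|\mathbf d_j\|^2\ge\frac1{100\,C}\int_\Omega|R_j|^2,\qquad |\langle\mathbf d_j,\ww_j-\ww_i\rangle|\le2^{-j}\quad\text{for all }i\le j .
\]
Expanding $\|(\ww_j-\ww_i)+\mathbf d_j\|^2$ and summing over $j$ gives
\[
 \Big|\,\|\ww_l-\ww_i\|^2-\sum_{j=i}^{l-1}\|\mathbf d_j\|^2\Big|\le2^{2-i}\qquad\text{for }i<l .
\]
Since $\|\ww_l\|$ is bounded, the case $i=0$ shows that $\sum_j\|\mathbf d_j\|^2<\infty$. Consequently $R_j\to0$ in $L^2(\Omega)$, and $(\ww_j)$ is a Cauchy sequence in $L^2$. Its limit $\ww$ vanishes outside $\Omega$, and
\[
 W_j=(\ww_j\otimes\ww_j-M+R_j)\ind_\Omega\longrightarrow\ww\otimes\ww-M\ind_\Omega\qquad\text{in }L^1(\R\times\R^2).
\]
Passing to the limit in $\tr W_j=0$ and in \eqref{eq:linear} yields \eqref{eq:ci}.\qed

\end{document}
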